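\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\del}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\algproj}{\mathit{sl}_{n+1}}
\newcommand{\Md}{\mathcal{M}^p(\lambda,\mu)}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}

\title[Projective symbols by transposition]{Projectively equivariant
symbols of bidifferential operators by transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Boniver's theorem that bidifferential operators
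on tensor densities over $\R^n$ admit exactly one
$\mathit{sl}(n+1,\R)$-equivariant symbol map when the weight of their
coefficients is not critical. The map is the transpose of an intertwiner
which we write down on a basis. No Casimir operator and no decomposition
into irreducible modules is needed.

The proof works for any number of arguments and excludes only the weights
$1+k/(n+1)$, $k=0,1,2,\ldots$ These are all critical, $0$ is not among
them, and the conclusion fails at each of them.
\end{abstract}
\maketitle

\section{Introduction}

Vector fields act by Lie derivatives both on differential operators
between tensor densities and on the symbols of these operators. The two
modules are in general not isomorphic. Over $\R^n$, they usually become so
after restriction to the \emph{projective Lie algebra} $\algproj$, spanned
by the affine vector fields and by the pairwise commuting fields
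\[
\epsilon^j=x^j\sum_i x^i\del_i,\qquad j=1,\ldots,n.
\]
For linear operators, this is due to Lecomte and Ovsienko~\cite{lo}; see
also~\cite{cmz,lec}. Boniver~\cite{bon} proved that bidifferential
operators also have a unique equivariant symbol map, provided the weight
$\delta$ of their coefficients avoids a discrete set of \emph{critical}
values, all at least $1$.

His proof follows the Casimir method of~\cite{dlo}. It computes two
Casimir operators, splits the symbols into irreducible
$\mathit{gl}(n,\R)$-types and compares the eigenvalues. For $n\geq2$, some
eigenvalues coincide even at $\delta=0$. One must then find which types
interact, bound from below the weights at which their eigenvalues meet, and
use a locality theorem and invariant theory to recover uniqueness. The
later constructions~\cite{han,mr,kro,cs} cover more general bundles and
geometries, and again rest on comparing Casimir eigenvalues or central
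characters of irreducible components. Michel's exact criterion for unique
existence~\cite{mic} is derived from the generic case of such a
construction by a limit argument. For $n=1$, Bouarroudj~\cite{bou} treats
any number of arguments by an explicit recursion.

The purpose of this paper is to replace all these steps by one observation.
After \emph{transposition}, the symbols with polynomial coefficients are
freely generated from the constant ones by the fields $\epsilon^j$, as soon
as
\[
\delta\notin\Bigl\{1,\ 1+\frac1{n+1},\ 1+\frac2{n+1},\ \ldots\Bigr\}.
\]
The transposed symbol map is the identity on the generators, and this both
defines it and shows that it is unique. The value $\delta=0$ needs no
special care. The set excluded above is contained in Boniver's critical
set, strictly if $n\geq 2$, and cannot be reduced. It is the set already
known for linear operators~\cite{lec,mic} and for $n=1$~\cite{bon,bou}.

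Several ingredients are not new. Studying invariant operators through
Verma modules by duality is a classical idea (see~\cite{kos}), and
Lemma~\ref{lem.U} is in substance the universal property of these modules.
Generation of tensor modules over $\algproj$ by their constant elements
was studied by Zhao and Xu, using highest weights and characteristic
identities; Proposition~\ref{prop.free} is a variant
of~\cite[Lemma~3.2.2]{zx}. We prove it from the spectrum of the elements of
Jucys and Murphy~\cite{juc,mur}, which we bound by an argument of Okounkov
and Vershik~\cite{ov}. The statement of Lemma~\ref{lem.diff} goes back
to~\cite[Theorem~5.1]{lo}; we prove it with Taylor's formula instead of
Peetre's theorem. Our contribution is the reduction of Boniver's theorem to
these elementary facts. All of them are proved below, so the argument
depends on none of the cited works.

Section~\ref{sec.defi} fixes the notation. Section~\ref{sec.transp}
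introduces the transposed modules and proves free generation. The theorem
follows in Section~\ref{sec.symb}, where we also compare the excluded
weights with the critical ones. Section~\ref{sec.second} illustrates the
construction in order two.

\section{Definitions}\label{sec.defi}

We fix integers $n,p\geq1$; bidifferential operators correspond to $p=2$.
The indices $i,j,l$ run from $1$ to $n$, and $k$ from $1$ to $p$. We write
$\N=\{0,1,2,\ldots\}$, $\del_i=\del/\del x^i$, and $D_u$ for the derivative
in any other variable $u$. The letter $\nu$ denotes a multi-index in
$\N^n$.

\subsection{Densities and multidifferential operators}
We identify densities of weight $\kappa\in\R$ with smooth functions on
$\R^n$, a vector field $X$ acting by
\[
L^\kappa_X=\sum_iX^i\del_i+\kappa\dv X .
\]
For $\lambda\in\R^p$ and $\mu\in\R$, let $\Md$ be the space of finite sums
\begin{equation}\label{eq.op}
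T(f_1,\ldots,f_p)=\sum c_{\nu_1,\ldots,\nu_p}\,
\del^{\nu_1}f_1\cdots\del^{\nu_p}f_p
\end{equation}
with smooth coefficients, equipped with the action
\[
(\cL_XT)(f_1,\ldots,f_p)=L_X^\mu\bigl(T(f_1,\ldots,f_p)\bigr)
-\sum_kT(f_1,\ldots,L_X^{\lambda_k}f_k,\ldots,f_p).
\]
The \emph{shift} is $\delta=\mu-\sum_k\lambda_k$. We put
\[
a=(n+1)(1-\delta).
\]

\begin{defi}
The shift is \emph{exceptional} if $-a\in\N$, that is, if
$\delta\in1+\frac1{n+1}\N$.
\end{defi}

\subsection{Symbols}
Let $W=\bigoplus_dW_d$ be the space of polynomials in $p$ covectors
$\xi^1,\ldots,\xi^p$, graded by the total degree. The space of
\emph{symbols} is $\cS=\bigoplus_d\cS_d$, where
$\cS_d=C^\infty(\R^n)\otimes W_d$. Its elements are contravariant tensor
densities of weight $\delta$, with the Lie derivative
\begin{equation}\label{eq.L}
L_X=\sum_iX^i\del_i+\delta\dv X
-\sum_{k,i,l}(\del_iX^l)\,\xi^k_lD_{\xi^k_i}.
\end{equation}
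Each $\cS_d$ is a submodule.

\subsection{Polynomial form}
We identify $\Md$ with $\cS$ as a vector space by writing the
operator~\eqref{eq.op} as
$\sum c_{\nu_1,\ldots,\nu_p}(\xi^1)^{\nu_1}\cdots(\xi^p)^{\nu_p}$. The
order of an operator becomes the degree in $\xi$, and its principal symbol
becomes the component of highest degree. If $X\in\algproj$, the third
derivatives of $X$ vanish, and the Leibniz rule gives $\cL_X=L_X-N_X$ with
\begin{equation}\label{eq.N}
N_X=\frac12\sum_{k,i,j,l}(\del_i\del_jX^l)\,\xi^k_lD_{\xi^k_i}D_{\xi^k_j}
+\sum_{k,i}\lambda_k(\del_i\dv X)\,D_{\xi^k_i}.
\end{equation}
The proof uses only two features of this formula: $N_X$ is an endomorphism
of $W$ of degree $-1$, independent of $x$, and $N_X=0$ when $X$ is affine.

\subsection{Projectively equivariant symbol map}
By this we mean a linear bijection $\sigma:\Md\to\cS$ which leaves the
component of highest degree unchanged and satisfies
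\[
\sigma\,\cL_X=L_X\,\sigma,\qquad X\in\algproj.
\]
Neither continuity nor locality is assumed.

\section{Transposed operators}\label{sec.transp}

Let $V=\bigoplus_dV_d$ be the space of polynomials in $p$ vectors
$y_1,\ldots,y_p\in\R^n$. The pairing
$\langle w,v\rangle=w(D_y)v|_{y=0}$ makes $V_d$ the dual of $W_d$. The
transposes of $\xi^k_i$ and $D_{\xi^k_i}$ are $D_{y_k^i}$ and $y_k^i$. Set
\[
\cP=\R[x]\otimes V=\bigoplus_{m,d}\cP_{m,d},
\]
where $m$ is the degree in $x$ and $d$ the degree in $y$.

Consider a differential operator
$A=\sum_\nu A_\nu(x)\del^\nu:\cS_d\to\cS_e$ with polynomial coefficients
$A_\nu(x)\in\Hom(W_d,W_e)$. Its \emph{transpose} is the usual formal
adjoint
\[
A^t=\sum_\nu(-\del)^\nu\circ A_\nu(x)^t:\
\R[x]\otimes V_e\to\R[x]\otimes V_d .
\]
Transposition is involutive and reverses products. Nothing is lost by
letting $A^t$ act on polynomials only, since a differential operator is
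determined by its values on them.

Transposing degree by degree, we obtain two representations of $\algproj$
on $\cP$:
\begin{align*}
L_X^*&=-L_X^t=\sum_iX^i\del_i+(1-\delta)\dv X
+\sum_{k,i,l}(\del_iX^l)\,y_k^iD_{y_k^l},\\
\cL_X^*&=-\cL_X^t=L_X^*+N_X^t .
\end{align*}
For affine $X$, these operators coincide and preserve $V\subset\cP$. For
the remaining fields, we write $K_j=L^*_{\epsilon^j}$ and
$\cK_j=\cL^*_{\epsilon^j}$. The $K_j$ commute with one another, and so do
the $\cK_j$. All of them raise the total degree in $(x,y)$ by one. Since
$\dv\epsilon^j=(n+1)x^j$, we have
\begin{equation}\label{eq.K}
K_j=(a+m+d)\,x^j+\sum_{k,l}y_k^j\,x^lD_{y_k^l}
\qquad\text{on }\cP_{m,d}.
\end{equation}
In particular, $K_j$ maps $\cP_{m,d}$ into $\cP_{m+1,d}$.

\subsection{Spectrum of a sum of transpositions}
The last term of~\eqref{eq.K} exchanges the index $j$ with each index of a
monomial in turn. This leads to the Jucys--Murphy element
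\[
J_d=(1,d+1)+(2,d+1)+\cdots+(d,d+1)
\]
of the group algebra of the symmetric group $\mathfrak{S}_{d+1}$.

\begin{lem}\label{lem.J}
In a finite-dimensional complex representation of $\mathfrak{S}_{d+1}$,
every eigenvalue of $J_d$ is an integer between $-d$ and $d$.
\end{lem}

\begin{proof}
We use induction, starting from $J_0=0$. Let $\tau=(d,d+1)$. Then
$\tau J_{d-1}\tau=J_d-\tau$, that is, $J_{d-1}\tau=\tau J_d-1$. Let $b$ be
an eigenvalue of $J_d$. As $J_d$ commutes with $\mathfrak{S}_d$, hence with
$J_{d-1}$, there are a vector $z\neq0$ and a number $c$ with $J_dz=bz$ and
$J_{d-1}z=cz$. The vector $z'=(b-c)\tau z-z$ satisfies
\[
J_{d-1}z'=(b-c)(b\tau z-z)-cz=bz'.
\]
If $z'\neq0$, then $b$ is an eigenvalue of $J_{d-1}$. If $z'=0$, then
$b=c\pm1$, because $\tau^2=1$. In both cases the induction hypothesis gives
the claim.
\end{proof}

\subsection{Free generation}
We write $K^\nu$ and $\cK^\nu$ for the result of substituting the $K_j$,
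or the $\cK_j$, for the variables in the monomial $x^\nu$.

\begin{prop}\label{prop.free}
If $\delta$ is not exceptional, the linear map
\[
x^\nu v\mapsto K^\nu v\qquad(\nu\in\N^n,\ v\in V)
\]
is a bijection of each $\cP_{m,d}$ onto itself.
\end{prop}

\begin{proof}
As $\cP_{m,d}$ is finite-dimensional, surjectivity suffices. By induction
on $m$, we only need to show that $\sum_jK_j\cP_{m,d}=\cP_{m+1,d}$.

Fix a monomial $f(x)$ of degree $m$ and indices $k_1,\ldots,k_d$, not
necessarily distinct. Define $\pi:(\R^n)^{\otimes(d+1)}\to\cP_{m+1,d}$ on
the standard basis by
\[
\pi(e_{i_1}\otimes\cdots\otimes e_{i_d}\otimes e_j)
=f\,y_{k_1}^{i_1}\cdots y_{k_d}^{i_d}\,x^j,
\]
and let $\mathfrak{S}_{d+1}$ permute the tensor factors.
Formula~\eqref{eq.K} reads
\[
K_j\bigl(f\,y_{k_1}^{i_1}\cdots y_{k_d}^{i_d}\bigr)
=\pi\bigl((a+m+d+J_d)(e_{i_1}\otimes\cdots\otimes e_{i_d}\otimes e_j)\bigr).
\]
By Lemma~\ref{lem.J}, the eigenvalues of $a+m+d+J_d$ lie in $a+\N$, which
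does not contain $0$. This operator is therefore invertible, and
$\sum_jK_j\cP_{m,d}$ contains the image of $\pi$. Every monomial of
$\cP_{m+1,d}$ belongs to such an image.
\end{proof}

This is the reason for transposing. The same statement for the symbols
themselves is false at $\delta=0$, where every $L_X$ kills the constant
symbol $1$.

\section{Equivariant symbol map for multidifferential operators}
\label{sec.symb}

\subsection{Symbol map when the shift is not exceptional}
Suppose that $\delta$ is not exceptional. By Proposition~\ref{prop.free},
the formula
\begin{equation}\label{eq.U}
U(K^\nu v)=\cK^\nu v\qquad(\nu\in\N^n,\ v\in V)
\end{equation}
defines a linear map $U:\cP\to\cP$. It preserves the total degree, is the
identity on $V$, and satisfies $UK_j=\cK_jU$.

\begin{lem}\label{lem.U}
For every $X\in\algproj$, one has $UL_X^*=\cL_X^*U$.
\end{lem}

\begin{proof}
Put $R_X=UL_X^*-\cL_X^*U$. We know that $R_{\epsilon^j}=0$. If $X$ is
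affine, then $R_X$ vanishes on $V$, because $L^*_X=\cL^*_X$ preserves $V$.
So the common kernel of the $R_X$, $X\in\algproj$, contains $V$. Since
$L^*$ and $\cL^*$ are representations and $UK_j=\cK_jU$,
\[
R_XK_j=\cK_jR_X+R_{[X,\epsilon^j]}.
\]
The common kernel is thus stable under the $K_j$, and equals $\cP$ by
Proposition~\ref{prop.free}.
\end{proof}

To prove uniqueness, we must be able to transpose a map that is only
assumed to be linear and equivariant. The next lemma allows this, for any
shift.

\begin{lem}\label{lem.diff}
Let $1\leq m\leq d$, and let $A:\cS_d\to\cS_{d-m}$ be a linear map
commuting with $L_X$ for all affine $X$. Then
$A=\sum_{|\nu|=m}A_\nu\del^\nu$ with constant coefficients
$A_\nu\in\Hom(W_d,W_{d-m})$.
\end{lem}

\begin{proof}
Fix $b\in\R^n$, and put $h=x-b$ and $H=\sum_ih^i\del_i$. By~\eqref{eq.L},
$L_H=H+n\delta-e$ on $\cS_e$, so $A(H-m)=HA$. As $H$ vanishes at $b$, we
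get $(AP)(b)=0$ for all $P\in(H-m)\cS_d$.

This range contains $h^\nu w$ for $|\nu|<m$ and $w\in W_d$, since $H-m$
multiplies it by $|\nu|-m$. It also contains $h^\nu R$ for $|\nu|=m+1$ and
$R\in\cS_d$, since
\[
(H-m)\Bigl(h^\nu\int_0^1R(b+th)\,dt\Bigr)
=h^\nu\int_0^1\frac{d}{dt}\bigl(tR(b+th)\bigr)\,dt=h^\nu R .
\]
In Taylor's formula for $P\in\cS_d$ at $b$, with integral remainder, only
the terms of degree $m$ therefore contribute to $(AP)(b)$. Hence
\[
(AP)(b)=\sum_{|\nu|=m}A_\nu(b)\,\del^\nu P(b)
\]
for some linear maps $A_\nu(b)$. Finally, for $|\nu|=m$ and $w\in W_d$, the
function $A_\nu w=A(x^\nu w/\nu!)$ is smooth, and its derivatives
$A(\del_ix^\nu w/\nu!)$ vanish by the formula just obtained.
\end{proof}

\begin{thm}\label{thm.main}
Let $n,p\geq1$, $\lambda\in\R^p$ and $\mu\in\R$. If the shift is not
exceptional, then $\Md$ has one and only one projectively equivariant
symbol map. In each order, this map and its inverse are differential
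operators with constant coefficients.
\end{thm}

\begin{proof}
\emph{Existence.} By Lemma~\ref{lem.U}, $U$ commutes with the $\del_i$,
hence with the translations of polynomials in $x$. Taylor's formula then
gives
\[
U=\sum_{m\geq0}U_m,\qquad U_m=\sum_{|\nu|=m}u_\nu\del^\nu,\qquad
u_\nu v=\frac1{\nu!}\,U(x^\nu v)\big|_{x=0}\quad(v\in V).
\]
Here $U_0=\id$. Since $U$ preserves the total degree, $U_m$ raises the
degree in $y$ by $m$. Sorting the identity of Lemma~\ref{lem.U} by this
degree, we get
\[
U_mL_X^*=L_X^*U_m+N_X^tU_{m-1}\qquad(U_{-1}=0).
\]
Let $\sigma_m=U_m^t$. It maps $\cS_d$ to $\cS_{d-m}$, and is zero on
$\cS_d$ if $m>d$. The transpose of the last identity is
\[
L_X\sigma_m=\sigma_mL_X-\sigma_{m-1}N_X .
\]
The sum $\sigma=\sum_m\sigma_m$, which is finite on each $\cS_d$, thus
satisfies $L_X\sigma=\sigma\cL_X$. As $\sigma-\id$ lowers the degree,
$\sigma$ preserves principal symbols and has the inverse
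$\sum_{r\geq0}(\id-\sigma)^r$, again a finite sum on each $\cS_d$.

\emph{Uniqueness.} If $\sigma'$ is another projectively equivariant symbol
map, then $\sigma'\sigma^{-1}-\id$ lowers the degree and commutes with all
$L_X$, $X\in\algproj$. So does each of its components
$A:\cS_d\to\cS_{d-m}$, $m\geq1$. By Lemma~\ref{lem.diff}, the transpose
$A^t$ is defined and kills $V_{d-m}$. It commutes with the $K_j$, so it
vanishes by Proposition~\ref{prop.free}. Hence $A=0$, and
$\sigma'=\sigma$.
\end{proof}

\subsection{Critical shift values}
It remains to compare our hypothesis with that of~\cite{bon}. For
$r,q\in\N$ with $2q\leq r$, put
\[
\gamma_{r,q}=n(n+1)\delta(\delta-1)-2\bigl((n+1)\delta-n+q\bigr)r
+2r^2+2q(q-1).
\]
In~\cite{bon}, the shift is called \emph{critical} if
$\gamma_{r,q}=\gamma_{r',q'}$ for two such pairs with $r>r'$ and
$0\leq q-q'\leq r-r'$. When $n=1$, only $q=q'=0$ is allowed.

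\begin{cor}[Boniver's theorem]
Bidifferential operators have a unique projectively equivariant symbol map
whenever $\delta$ is not critical. They also have one whenever $\delta<1$,
in particular for $\delta=0$, and for all but finitely many $\delta$ in any
bounded interval. This map is a differential operator in each order.
\end{cor}

\begin{proof}
The exceptional values are the numbers $(n+r)/(n+1)$ with $r\geq1$ an
integer. They are at least $1$ and tend to infinity. Each of them is
critical, because
\[
\gamma_{r,0}-\gamma_{0,0}=2r\bigl(n+r-(n+1)\delta\bigr).
\]
Now apply Theorem~\ref{thm.main} with $p=2$.
\end{proof}

For $n\geq2$, Theorem~\ref{thm.main} also covers some critical values. An
example is $\delta=1+\frac{12}{5(n+1)}$, for which
$\gamma_{5,2}=\gamma_{0,0}$. Its own hypothesis cannot be weakened.

\begin{prop}
If $\delta$ is exceptional, then $\Md$ has either no projectively
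equivariant symbol map or infinitely many.
\end{prop}

\begin{proof}
Write $a=1-r$ with $r\geq1$, and let $G=\sum_iy_1^i\del_i$. For
$f\in\R[x]$ homogeneous of degree $m$, formula~\eqref{eq.K} gives
\begin{align*}
G^rK_jf&=(a+m)\,x^jG^rf+r(a+m)\,y_1^jG^{r-1}f,\\
K_jG^rf&=(a+m)\,x^jG^rf+r(m-r+1)\,y_1^jG^{r-1}f .
\end{align*}
These are equal. Moreover, $G$ commutes with $L_X^*$ for affine $X$. So
$G^r:\R[x]\to\R[x]\otimes V_r$ is equivariant, and its transpose is a
nonzero equivariant map $A:\cS_r\to\cS_0$. Extend $A$ by zero to $\cS$. If
$\sigma$ is a projectively equivariant symbol map, so is $(\id+cA)\sigma$
for each $c\in\R$.
\end{proof}

\section{Second order operators}\label{sec.second}

Formula~\eqref{eq.U} is also a means of computation. Assume that $\delta$
is not exceptional, and put $\ell_k=(n+1)\lambda_k$ and
$s^i=\sum_k\ell_ky_k^i$. By~\eqref{eq.N},
\[
\cK_i=K_i+\sum_ky_k^i\Bigl(\ell_k+\sum_ly_k^lD_{y_k^l}\Bigr),
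\]
while~\eqref{eq.K} gives
\[
K_i1=ax^i,\qquad K_iy_k^j=(a+1)x^iy_k^j+x^jy_k^i,\qquad
K_iK_j1=a(a+1)x^ix^j .
\]
Applying $U$ and setting $x=0$, we find
\begin{align*}
U(x^i)\big|_{x=0}&=\frac{s^i}{a},\\
U(x^iy_k^j\pm x^jy_k^i)\big|_{x=0}
&=\frac{(s^i+y_k^i)y_k^j\pm(s^j+y_k^j)y_k^i}{a+1\pm1},\\
U(x^ix^j)\big|_{x=0}&=\frac{s^is^j+\sum_k\ell_ky_k^iy_k^j}{a(a+1)} .
\end{align*}
Take $p=2$, write $\alpha=\xi^1$ and $\beta=\xi^2$, and let $c$ be a smooth
function. Transposition yields
\begin{align*}
\sigma(c\,\alpha_i)&=c\,\alpha_i-\frac{\ell_1}{a}\,\del_ic,\\
\sigma(c\,\alpha_i\alpha_j)&=c\,\alpha_i\alpha_j
-\frac{\ell_1+1}{a+2}(\del_ic\,\alpha_j+\del_jc\,\alpha_i)
+\frac{\ell_1(\ell_1+1)}{a(a+1)}\,\del_i\del_jc,
\end{align*}
and the same formulas with $\beta,\ell_2$ in place of $\alpha,\ell_1$. For
the mixed terms $P_\pm=c\,(\alpha_i\beta_j\pm\alpha_j\beta_i)$, it yields
\begin{multline*}
\sigma(P_\pm)=P_\pm
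-\frac{\ell_1(\del_ic\,\beta_j\pm\del_jc\,\beta_i)
+\ell_2(\del_jc\,\alpha_i\pm\del_ic\,\alpha_j)}{a+1\pm1}\\
+(1\pm1)\frac{\ell_1\ell_2}{a(a+1)}\,\del_i\del_jc .
\end{multline*}
Inverting $\sigma$ gives back the second order formulas
of~\cite[Section~5]{bon}. The denominators vanish at $\delta=1$,
$\frac{n+2}{n+1}$ and $\frac{n+3}{n+1}$, the three critical values examined
there.

\begin{thebibliography}{99}

\bibitem{bon} F.~Boniver, \emph{Projectively equivariant symbol calculus
for bidifferential operators}, Lett. Math. Phys. \textbf{54} (2000),
83--100; arXiv:math/0006047.

\bibitem{bou} S.~Bouarroudj, \emph{The space of $m$-ary differential
operators as a module over the Lie algebra of vector fields},
arXiv:math/0603287.

\bibitem{cs} A.~\v{C}ap and J.~\v{S}ilhan, \emph{Equivariant quantizations
for AHS-structures}, arXiv:0904.3278.

\bibitem{cmz} P.~Cohen, Yu.~Manin and D.~Zagier, \emph{Automorphic
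pseudodifferential operators}, in: Algebraic Aspects of Integrable Systems,
Birkh\"auser, Boston, 1997, 17--47.

\bibitem{dlo} C.~Duval, P.~Lecomte and V.~Ovsienko, \emph{Conformally
equivariant quantization: existence and uniqueness}, Ann. Inst. Fourier
\textbf{49} (1999), 1999--2029.

\bibitem{han} S.~Hansoul, \emph{Existence of natural and projectively
equivariant quantizations}, arXiv:math/0601518.

\bibitem{juc} A.-A.~A.~Jucys, \emph{Symmetric polynomials and the center of
the symmetric group ring}, Rep. Math. Phys. \textbf{5} (1974), 107--112.

\bibitem{kos} B.~Kostant, \emph{Verma modules and the existence of
quasi-invariant differential operators}, in: Non-Commutative Harmonic
Analysis, Lecture Notes in Math. \textbf{466}, Springer, 1975, 101--128.

\bibitem{kro} J.~Kroeske, \emph{Invariant differential pairings},
arXiv:math/0703866.

\bibitem{lec} P.~B.~A.~Lecomte, \emph{On the cohomology of $sl(m+1,\R)$
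acting on differential operators and $sl(m+1,\R)$-equivariant symbol},
arXiv:math/9801121.

\bibitem{lo} P.~B.~A.~Lecomte and V.~Yu.~Ovsienko, \emph{Projectively
equivariant symbol calculus}, Lett. Math. Phys. \textbf{49} (1999),
173--196; arXiv:math/9809061.

\bibitem{mr} P.~Mathonet and F.~Radoux, \emph{Cartan connections and
natural and projectively equivariant quantizations}, arXiv:math/0606556.

\bibitem{mic} J.-P.~Michel, \emph{Conformally equivariant quantization --
a complete classification}, SIGMA \textbf{8} (2012), 022; arXiv:1102.4065.

\bibitem{mur} G.~E.~Murphy, \emph{A new construction of Young's seminormal
representation of the symmetric groups}, J. Algebra \textbf{69} (1981),
287--297.

\bibitem{ov} A.~Okounkov and A.~Vershik, \emph{A new approach to
representation theory of symmetric groups}, Selecta Math. (N.S.)
\textbf{2} (1996), 581--605.

\bibitem{zx} Y.~Zhao and X.~Xu, \emph{Generalized projective
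representations for $sl(n+1)$}, arXiv:1006.5212.

\end{thebibliography}

\end{document}
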